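\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Fulton's conjecture for Newell--Littlewood numbers]
{Fulton's conjecture for the stable branching rule of types $B_{n}$, $C_{n}$, and $D_{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newell--Littlewood numbers $N(\lambda,\mu,\nu)$ are the tensor product multiplicities of the orthogonal and symplectic groups in the stable region.
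We prove that $N(2\lambda,2\mu,2\nu)=1$ implies $N(2k\lambda,2k\mu,2k\nu)=1$ for all $k\geq1$.
This is the analogue of Fulton's conjecture proposed by Gao, Orelowitz, and Yong, and the factor $2$ cannot be removed.
The same statement holds for sums of products of Littlewood--Richardson coefficients along an arbitrary graph.
The proof separates the barred part of a self-dual quiver representation from its unbarred part, which reduces the problem to type $A$.
\end{abstract}

\maketitle

\section{Introduction}

Fulton conjectured that a Littlewood--Richardson (LR) coefficient $c_{\mu\nu}^{\lambda}$ which is equal to $1$ remains equal to $1$ when all three partitions are multiplied by a positive integer.
Knutson, Tao, and Woodward proved this in~\cite{KTW}.
For the Lie algebras of types $B_{n}$, $C_{n}$, and $D_{n}$ with $n$ large, the role of the LR coefficients is played by the Newell--Littlewood numbers~\cite{Koi}
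\begin{equation} \label{eq:NL}
N(\lambda,\mu,\nu)=\sum_{\xi,\zeta,\eta}c_{\xi\zeta}^{\lambda}\,c_{\zeta\eta}^{\mu}\,c_{\eta\xi}^{\nu}.
\end{equation}
Fulton's statement is false for them as it stands: for $\lambda=\mu=\nu=(1,1)$ we have $N(\lambda,\mu,\nu)=1$ and $N(2\lambda,2\mu,2\nu)=2$.
Gao, Orelowitz, and Yong~\cite{GOY} conjectured that it becomes true after doubling, that is,
\begin{equation} \label{eq:conj}
N(2\lambda,2\mu,2\nu)=1\ \Longrightarrow\ N(2k\lambda,2k\mu,2k\nu)=1\quad(k\geq1).
\end{equation}
See~\cite{RKin} for a further study of these stretched numbers.

In this paper, we prove \eqref{eq:conj} and treat the odd multiples as well.
The sum \eqref{eq:NL} is attached to a triangle, with one LR coefficient at each vertex.
Our result holds with any graph in place of the triangle.
It therefore also covers stable tensor products with any number of factors, and Littlewood's restriction rule from the general linear group to the orthogonal group.
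We do not treat multiplicities outside the stable region.

Our proof has a loose analogue in Hiroshima's crystal interpretation of Eq.~\eqref{eq:NL}~\cite{Hir}.
In a Kashiwara--Nakashima tableau, the barred letters are tied to the unbarred ones.
Hiroshima undoes these ties, and each of the two resulting parts is governed by type $A$.
His map acts on tableaux, while our setting is geometric.
The right-hand side of Eq.~\eqref{eq:NL} counts semi-invariants of a quiver with barred and unbarred arrows, where each barred arrow is the transpose of an unbarred one.
We show that if the determinantal semi-invariants vanish on a divisor, then they still vanish, on a suitable larger family, after the barred arrows are made independent of the unbarred ones.
A type $A$ argument then applies to that family.

Let us describe the closest earlier work.
Geometric proofs of Fulton's conjecture were given by Belkale~\cite{Bel} and Ressayre~\cite{Res}.
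Derksen and Weyman~\cite{DW3} extended it to ordinary quivers; see also~\cite{She}.
This covers bipartite graphs, but not the triangle.
The generalization to arbitrary groups in~\cite{BKR} is a different statement, whose hypothesis concerns a structure constant in cohomology.
For the numbers \eqref{eq:NL}, the question of positivity is well understood.
Saturation up to a factor $2$ follows from the work of Belkale and Kumar~\cite{BK} or Sam~\cite{Sam} (see also~\cite{GORY}), and Min~\cite{Min} proved the sharp form.
These results decide when a stretched number is nonzero, but not when it is equal to $1$.
We borrow from Belkale the plan of studying a general point of a divisor, and from~\cite{DW2,Sam} the language of quivers with an involution.
The new ingredients are Propositions~\ref{prp:iso} and~\ref{prp:sep}.

The plan of the paper is as follows.
Section~\ref{sec:back} introduces self-dual representations and relates them to LR coefficients.
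Section~\ref{sec:det} collects the properties of determinantal semi-invariants.
In Section~\ref{sec:main1}, we state a theorem on their common zeros (Theorem~\ref{thm:main1}) and reduce it to two propositions.
These are proven in Sections~\ref{sec:iso} and~\ref{sec:sep}, the second one with the help of Section~\ref{sec:filt}.
Section~\ref{sec:main2} deduces \eqref{eq:conj} (Theorem~\ref{thm:main2}).

\section{Self-dual representations} \label{sec:back}

\subsection{Quivers with an involution}

We work over $\C$.
Let $Q$ be a finite quiver without oriented cycles.
We assume that $Q$ has an involution, written $x\mapsto\bar{x}$ on vertices and $a\mapsto\bar{a}$ on arrows, which sends $a:x\to y$ to $\bar{a}:\bar{y}\to\bar{x}$.
No vertex is fixed, but arrows may be fixed.
We call one vertex in each pair $\{x,\bar x\}$ unbarred.

A \emph{space} is a finite-dimensional vector space $A=\bigoplus_{x}A_{x}$ graded by the vertices.
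All subspaces and flags are graded.
We set
\[
\cR=\cR(A):=\bigoplus_{a:x\to y}\Hom(A_{x},A_{y}),\qquad L:=\prod_{x}GL(A_{x}).
\]
The group $L$ acts on $\cR$ by $(gV)_{a}=g_{y}V_{a}g_{x}^{-1}$.
A subscript selects the elements that preserve the indicated subspaces or flags.
For example, $\cR_{I}$ is the linear space of representations having $I$ as a subrepresentation.

\begin{df}
A space $A$ is \emph{self-dual} if it has a nondegenerate symmetric bilinear form for which $A_{x}\perp A_{y}$ unless $y=\bar{x}$.
Thus $A_{\bar x}=A_x^{*}$.
In this case, we set
\[
\cS=\cS(A):=\{V\in\cR\mid V_{\bar{a}}=V_{a}^{T}\text{ for all }a\},
\]
and we denote by $G\subset L$ the subgroup of isometries.
\end{df}

The group $G$ is the product of the $GL(A_{x})$ over the unbarred $x$.
In particular, it is connected.
If $V\in\cS$ preserves $I$, then it preserves $I^{\perp}$.
A subspace $I$ is \emph{isotropic} if $I\subset I^{\perp}$.

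Two flags in a vector space have a common adapted basis.
A subspace $I$ of a self-dual space is determined by the pairs $(I_{x},(I^{\perp})_{x})$ of subspaces of $A_{x}$, for $x$ unbarred.
These pairs are flags when $I$ is isotropic.
Hence we have the following.

\begin{lem} \label{lem:finite}
For a flag $\bF$, the group $L_{\bF}$ has finitely many orbits on the set of subspaces.
If $A$ is self-dual, then $G$ has finitely many orbits on the set of subspaces.
If moreover $F$ is isotropic, then $G_{F}$ has finitely many orbits on the set of isotropic subspaces.
\end{lem}

Fix an integer-valued function $\sigma$ on the vertices such that $\sigma(\bar{x})=-\sigma(x)$, and write $\sigma(I):=\sum_{x}\sigma(x)\dim I_{x}$.
In a self-dual space, we have $\sigma(A)=0$ and $\sigma(I^{\perp})=\sigma(I)$.
For $k\geq0$, we define
\[
D_{k}:=\Bigl\{f\in\C[\cS]\Bigm| f(gV)=\prod_{x\text{ unbarred}}\det(g_{x})^{-k\sigma(x)}f(V)\ \text{ for all }g\in G\Bigr\}.
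\]
Then $D_{k}D_{l}\subset D_{k+l}$.
The factor appearing in $D_{2k}$ equals $\prod_{x}\det(g_{x})^{-k\sigma(x)}$, where $x$ runs over \emph{all} vertices.

As in~\cite{AKin}, we say that $V$ is \emph{unstable} if it has a subrepresentation $J$ with $\sigma(J)>\sigma(A)$.
This is a closed condition on $V$, because Grassmannians are projective.

\begin{lem} \label{lem:unstable}
We have $D_{0}=\C$.
If $V\in\cS$ is unstable, then every $f\in D_{2k}$ with $k\geq1$ vanishes at $V$.
\end{lem}

\begin{proof}
Choose integers $m_{x}$ that increase strictly along the arrows.
The integers $m_{x}-m_{\bar{x}}$ have the same property.
The scalars $t^{m_{x}-m_{\bar{x}}}$ define a one-parameter subgroup of $G$ that contracts $\cS$ to $0$.
Hence $D_{0}=\C$.

Let $J$ be a subrepresentation with $\sigma(J)>0$, and set $R:=J\cap J^{\perp}$.
Then $R^{\perp}=J+J^{\perp}$, so that
\[
2\sigma(R)=\sigma(R)+\sigma(R^{\perp})=\sigma(J)+\sigma(J^{\perp})>0.
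\]
Split the flag $R\subset R^{\perp}\subset A$ at the unbarred vertices, and take the dual splitting at the barred ones.
Let $g(t)\in G$ act on the three successive summands by $t$, $1$, and $t^{-1}$.
Then $g(t)V$ has a limit as $t\to0$, whereas $f(g(t)V)=t^{-2k\sigma(R)}f(V)$.
Hence $f(V)=0$.
\end{proof}

\subsection{LR coefficients along a graph} \label{sec:graph}

Let $\Gamma$ be a finite graph without loops.
We allow multiple edges, and also \emph{half-edges}, each of which is attached to a single vertex.

\begin{df}
For a family $\bl=(\lambda^{v})$ of partitions indexed by the vertices of $\Gamma$, we define
\[
N_{\Gamma}(\bl):=\sum_{(\xi^{e})}\ \prod_{v}\Bigl\langle s_{\lambda^{v}},\prod_{e\ni v}s_{\xi^{e}}\Bigr\rangle .
\]
Here $s_{\lambda}$ is the Schur function.
The partition $\xi^{e}$ is arbitrary if $e$ is an edge, and has rows of even length if $e$ is a half-edge.
\end{df}

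The triangle gives Eq.~\eqref{eq:NL}.
Complete graphs give the stable multiplicities for tensor products with more factors.
One edge together with one half-edge gives Littlewood's restriction coefficient $\sum_{\delta}c_{\mu,2\delta}^{\lambda}$.

Let $n\geq1$ bound the lengths of all $\lambda^{v}$.
We attach to $(\Gamma,\bl)$ the following data.
\begin{itemize}
\item The unbarred vertices are $(v,i)$ with $1\leq i\leq n$.
We set $A_{(v,i)}=\C^{i}$ and $\sigma(v,i)=\lambda_{i}^{v}-\lambda_{i+1}^{v}$, where $\lambda^v_{n+1}=0$.
\item There are arrows $(v,i)\to(v,i+1)$ for $i<n$, together with their barred versions.
\item An edge joining $u$ and $v$ gives an arrow $(u,n)\to\overline{(v,n)}$, together with its barred version $(v,n)\to\overline{(u,n)}$.
\item A half-edge at $v$ gives a fixed arrow $(v,n)\to\overline{(v,n)}$.
\end{itemize}

\begin{lem} \label{lem:dict}
For these data, $\dim D_{k}=N_{\Gamma}(k\bl)$.
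\end{lem}

\begin{proof}
Write $A_{v}:=A_{(v,n)}$, and let $S_\kappa$ denote the Schur functor.
The edges and half-edges contribute to $\C[\cS]$ the tensor factor
\[
E:=\bigotimes_{\text{edges }uv}\Sym(A_{u}\otimes A_{v})\otimes\bigotimes_{\text{half-edges at }v}\Sym(\Sym^{2}A_{v}).
\]
The arrow $(v,i)\to(v,i+1)$ contributes $\bigoplus_{\kappa}S_{\kappa}(A_{(v,i)})\otimes S_{\kappa}(A_{(v,i+1)}^{*})$.
The space $D_{k}$ is the part of $\C[\cS]$ on which each $GL(A_{(v,i)})$ acts by $\det^{k\sigma(v,i)}$.
Imposing this for $i=1,\ldots,n-1$ in turn forces the partition $\kappa$ on the $i$-th arrow to be $(k\lambda_{j}^{v}-k\lambda_{i+1}^{v})_{1\leq j\leq i}$.
The condition for $i=n$ then shows that $\dim D_{k}$ is the multiplicity of $\bigotimes_{v}S_{k\lambda^{v}}(A_{v})$ in $E$.
This is $N_{\Gamma}(k\bl)$, by the Cauchy identity and the identity $\Sym(\Sym^{2}A_v)=\bigoplus_{\delta}S_{2\delta}(A_v)$.
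\end{proof}

\section{Determinants} \label{sec:det}

In this section, we recall the determinantal semi-invariants of~\cite{DW1} and describe the kernels of the underlying matrices.
Put $\sigma_{\pm}(x):=\max(\pm\sigma(x),0)$ and
\[
M^{\pm}(A):=\bigoplus_{x}A_{x}\otimes\C^{\sigma_{\pm}(x)},\qquad
\cP:=\bigoplus_{p:x\to y}\Hom(\C^{\sigma_{+}(x)},\C^{\sigma_{-}(y)}),
\]
where $p$ runs over the paths of $Q$.
Note that $\dim M^{+}(A)-\dim M^{-}(A)=\sigma(A)$.
For $P\in\cP$ and $V\in\cR$, we define
\[
d_{P}(V):=\sum_{p}V_{p}\otimes P_{p}\ :\ M^{+}(A)\longrightarrow M^{-}(A),
\]
where $V_{p}$ is the composite along $p$.
This map is linear in $P$, and it is compatible with subrepresentations and quotients.

An element $\phi\in M^{+}(A)$ is a list of vectors, of which $\sigma_{+}(x)$ lie in $A_{x}$.
Its \emph{support} $\supp(V,\phi)$ is the subrepresentation of $V$ that they generate.

\begin{lem} \label{lem:generic}
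Let $I=\supp(V,\phi)$.
\begin{itemize}
\item[(1)] The linear map $P\mapsto d_{P}(V)\phi$ has image $M^{-}(I)$.
\item[(2)] Suppose that $d_{P}(V)\phi=0$ and that $d_{P}(V)$ has the largest rank among all $d_{P'}(V)$, $P'\in\cP$.
Then $M^{-}(I)\subset\im d_{P}(V)$.
\end{itemize}
\end{lem}

\begin{proof}
The space $I_{y}$ is spanned by the images of the vectors of $\phi$ along the paths ending at $y$.
Each coordinate of $P$ places one such image in one of the $\sigma_{-}(y)$ copies of $A_{y}$, and all choices occur.
This proves (1).
If $d_{P'}(V)\phi\notin\im d_{P}(V)$, then $d_{P+tP'}(V)$ has larger rank than $d_{P}(V)$ for small $t\neq0$.
Hence (2) follows from (1).
\end{proof}

For a linear subspace $\mathcal{L}\subset\cR_{I}$, we set
\[
T(\mathcal{L},I):=\{(P,V,\phi)\mid V\in\mathcal{L},\ \supp(V,\phi)=I,\ d_{P}(V)\phi=0\}.
\]
For $V\in\mathcal{L}$, membership in this set depends on $V$ only through $V|_{I}$.

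\begin{lem} \label{lem:T}
If $T(\mathcal{L},I)$ is nonempty, then it is irreducible of dimension $\dim\cP+\dim\mathcal{L}+\sigma(I)$.
Its nonempty fibers over $\mathcal{L}$ have dimension $\dim\cP+\sigma(I)$.
\end{lem}

\begin{proof}
The condition $\supp(V,\phi)=I$ defines an open subset of $\mathcal{L}\times M^{+}(I)$.
By Lemma~\ref{lem:generic} (1), $T(\mathcal{L},I)$ is a vector bundle of rank $\dim\cP-\dim M^{-}(I)$ over this subset.
\end{proof}

\begin{df} \label{df:support}
Let $Z\subset\cR$ be closed, irreducible, and stable under a connected subgroup $H\subset L$.
We denote by $Z^{\circ}\subset\cP\times Z$ the open set on which $d_{P}(V)$ has the largest rank.
The kernels form a vector bundle $K(Z)$ over $Z^{\circ}$, whose rank is denoted by $h(Z)$.

Suppose that the supports of the elements of $K(Z)$ lie in finitely many $H$-orbits.
Since $K(Z)$ is irreducible, one orbit $HI$ is attained on a dense open subset of $K(Z)$.
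We call $I$ a \emph{generic support} of $(Z,H)$.
\end{df}

A generic support is nonzero if and only if $h(Z)>0$.
By definition, the $H$-translates of the points of $K(Z)$ with support $I$ are dense in $K(Z)$.
We record two consequences.
\begin{itemize}
\item[(G1)] The set $H\cdot(Z\cap\cR_{I})$ is dense in $Z$.
\item[(G2)] If $\mathcal{L}:=Z\cap\cR_{I}$ is a linear space, then $T(\mathcal{L},I)$ dominates $\cP$.
Moreover, the $H$-translates of the image of any dense open subset of $T(\mathcal{L},I)$ are dense in $\cP\times Z$.
In particular, $(P,V)\in Z^{\circ}$ on a dense open subset of $T(\mathcal{L},I)$.
\end{itemize}

Now let $A$ be self-dual.
Then $M^{-}(A)$ is dual to $M^{+}(A)$, so that $d_{P}(V)$ is a square matrix.
Its determinant, as a function of $V\in\cS$, belongs to $D_{2}$.
Define a linear involution of $\cP$ by $\bar{P}_{p}:=(P_{\bar{p}})^{T}$.
Then
\begin{equation} \label{eq:transpose}
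d_{\bar{P}}(V)=d_{P}(V)^{T}\qquad(V\in\cS).
\end{equation}
Hence, for $Z\subset\cS$, the set $Z^{\circ}$ is stable under $(P,V)\mapsto(\bar{P},V)$.

\begin{lem} \label{lem:perp}
Let $Z\subset\cS$ and $(P,V,\phi)\in K(Z)$, and put $I=\supp(V,\phi)$.
Then every $\psi\in\ker d_{\bar{P}}(V)$ has its support in $I^{\perp}$.
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:transpose}, $\psi$ annihilates $\im d_{P}(V)$.
By Lemma~\ref{lem:generic} (2), it annihilates $M^{-}(I)$.
Thus $\psi\in M^{+}(I^{\perp})$, and $I^{\perp}$ is a subrepresentation.
\end{proof}

\section{Main Theorem I} \label{sec:main1}

In this section, $A$ is self-dual.

\begin{thm} \label{thm:main1}
Let $Z\subset\cS$ be a closed irreducible $G$-stable subvariety of codimension at most one.
If $\det d_{P}$ vanishes on $Z$ for all $P\in\cP$, then every point of $Z$ is unstable.
\end{thm}

\begin{rem}
The case $Z=\cS$ is a saturation theorem with factor $2$, of the kind proven in~\cite{BK,Sam}.
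For \eqref{eq:conj}, we need the case of a divisor.
\end{rem}

\begin{ex}
Let $Q$ consist of two arrows $a,\bar{a}:x\to\bar{x}$, and let $A_{x}=\C^{2}$ and $\sigma(x)=1$.
A point of $\cS$ is a $2\times2$ matrix $X$.
The determinants are
\[
\det(sX+tX^{T})=(s+t)^{2}\det X-st\,(X_{12}-X_{21})^{2}.
\]
The space $D_{1}$ is spanned by $X_{12}-X_{21}$.
It vanishes on the divisor of symmetric matrices, whose general point is not unstable.
Thus the theorem would be false for $D_{1}$ in place of the determinants.
\end{ex}

We derive Theorem~\ref{thm:main1} from two propositions.

\begin{prp} \label{prp:iso}
Let $Z\subset\cS$ be closed, irreducible, and $G$-stable, and let $I$ be a generic support of $(Z,G)$.
If $\cS_{I}\subset Z$, then every element of $K(Z)$ has isotropic support.
\end{prp}

The second proposition separates the barred arrows from the unbarred ones.
Its hypothesis concerns self-dual representations, while its conclusion concerns ordinary ones.

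\begin{prp} \label{prp:sep}
Let $F$ be an isotropic subspace, and let $\bF$ be the flag $F\subset F^{\perp}$.
Let $Z\subset\cS_{F}$ be a closed irreducible $G_{F}$-stable subvariety of codimension at most one in $\cS_{F}$.
Suppose that $(Z,G_{F})$ has a generic support $I\neq0$ with the following properties.
\begin{itemize}
\item[(a)] Either $F=0$, or $I$ is isotropic.
\item[(b)] The set $G_{F}\cdot\cS_{F,I}$ is dense in $\cS_{F}$.
\end{itemize}
Then every point of $\cR_{\bF}$ is unstable.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By assumption, $h(Z)>0$.
By Lemma~\ref{lem:finite}, $(Z,G)$ has a generic support $I\neq0$.
By (G1), $Z$ is contained in the closure of $G\cdot\cS_{I}$, which is irreducible.
There are therefore two cases.

\textbf{Case (a).}
The closure is $\cS$.
Then Proposition~\ref{prp:sep} applies with $F=0$.

\textbf{Case (b).}
The closure is $Z$.
By Proposition~\ref{prp:iso}, all supports in $K(Z)$ are isotropic.
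In particular, $F:=I$ is isotropic.
Put $Z':=\cS_{F}$.
The set $Z^{\circ}$ is $G$-stable and $G\cdot Z'$ is dense in $Z$, so that $Z^{\circ}$ meets $\cP\times Z'$.
Hence $K(Z')$ is a restriction of $K(Z)$.
It has positive rank, and all its supports are isotropic.

By Lemma~\ref{lem:finite}, $(Z',G_{F})$ has a generic support $I'$, which is nonzero and isotropic.
By (G1), $G_{F}\cdot\cS_{F,I'}$ is dense in $\cS_{F}$.
Proposition~\ref{prp:sep} now shows that every point of $\cS_{F}\subset\cR_{\bF}$ is unstable.
Since instability is a closed $G$-invariant condition, the same holds for every point of $Z$.
\end{proof}

\section{Proof of Proposition~\ref{prp:iso}} \label{sec:iso}

We use induction on $\dim A$.
If $I=0$, then $h(Z)=0$ and there is nothing to prove.
Let $I\neq0$, and put
\[
U:=I^{\perp}/(I\cap I^{\perp}).
\]
This is a self-dual space with $\dim U<\dim A$.
Each $V\in\cS_{I}$ induces a representation $V_{U}\in\cS(U)$.
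The variety $\cS(U)$ satisfies the hypothesis of the proposition.
By induction, every element of $K(\cS(U))$ has isotropic support.

\textbf{(I).}
We first show that $V_{U}$ varies independently of $P$.
Choose a complement $U'$ of $I\cap I^{\perp}$ in $I^{\perp}$.
The form is nondegenerate on $U'$, so that $A=U'\oplus U'^{\perp}$ and $I\subset U'^{\perp}$.
Identify $U'$ with $U$, and extend each $u\in\cS(U)$ by zero on $U'^{\perp}$.
We obtain an element of $\cS_{I}$ that vanishes on $I$ and induces $u$ on $U$.

Adding this element to $V$ does not change $V|_{I}$, and hence it preserves $T:=T(\cS_{I},I)$.
Since $T$ dominates $\cP$ by (G2), the map
\[
T\longrightarrow\cP\times\cS(U),\qquad(P,V,\phi)\longmapsto(P,V_{U})
\]
is dominant.
Since $T$ is irreducible, it has a dense open subset $T^{\circ}$ on which both $(P,V)\in Z^{\circ}$ and $(P,V_{U})\in\cS(U)^{\circ}$.

\textbf{(II).}
Let $(P,V,\phi)\in T^{\circ}$ and $\psi\in\ker d_{\bar{P}}(V)$.
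By Lemma~\ref{lem:perp}, $J:=\supp(V,\psi)$ lies in $I^{\perp}$.
The image of $\psi$ in $M^{+}(U)$ belongs to $\ker d_{\bar{P}}(V_{U})$, and its support is the image of $J$ in $U$.
By Eq.~\eqref{eq:transpose}, we have $(\bar{P},V_{U})\in\cS(U)^{\circ}$.
Hence the image of $J$ in $U$ is isotropic.
The form on $I^{\perp}$ factors through $U$, so that $J$ itself is isotropic.

\textbf{(III).}
By (G2) and Eq.~\eqref{eq:transpose}, the $G$-translates of the points $(\bar{P},V)$ in \textbf{(II)} form a dense subset of $Z^{\circ}$.
Over each of them, the whole fiber of $K(Z)$ consists of elements with isotropic support.
Isotropy of $\supp(V,\psi)$ is a closed condition on $(V,\psi)$: it says that the images of the vectors of $\psi$ along all paths are pairwise orthogonal.
Therefore it holds on all of $K(Z)$.
\qed

\section{Properties of filtered representations} \label{sec:filt}

The first lemma is the type $A$ statement to which we reduce.
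It is a version with a flag of Schofield's theorem on general representations~\cite{Sch}, and the proof adapts his argument.
Here $A$ need not be self-dual.

\begin{lem} \label{lem:typeA}
Let $\bF$ be a flag in $A$.
If $\coker d_{P}(V)\neq0$ for all $(P,V)\in\cP\times\cR_{\bF}$, then every point of $\cR_{\bF}$ is unstable.
\end{lem}

\begin{proof}
We use induction on $\dim A$.
If $h(\cR_{\bF})=0$, then $\sigma(A)<0$, and the subrepresentation $J=0$ shows instability.
Otherwise, let $I\neq0$ be a generic support of $(\cR_{\bF},L_{\bF})$, which exists by Lemma~\ref{lem:finite}.
Let $\bF'$ be the image of $\bF$ in $A/I$.

Choose a complement $I'$ of $I$ such that each member of $\bF$ is the sum of its intersections with $I$ and $I'$.
Using $I'\cong A/I$, extend each element of $\cR_{\bF'}(A/I)$ by zero on $I$.
This gives an element of $\cR_{\bF,I}$, and adding it to $V$ preserves $T(\cR_{\bF,I},I)$.
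By (G2), the map
\[
T(\cR_{\bF,I},I)\longrightarrow\cP\times\cR_{\bF'}(A/I),\qquad(P,V,\phi)\longmapsto(P,V/I)
\]
is therefore dominant.
On a dense open subset of the source, Lemma~\ref{lem:generic} (2) gives
\[
\coker d_{P}(V/I)=M^{-}(A)/(M^{-}(I)+\im d_{P}(V))=\coker d_{P}(V)\neq0.
\]
By semicontinuity, the cokernel is nonzero on all of $\cP\times\cR_{\bF'}(A/I)$.

By induction, $V/I$ is unstable for every $V\in\cR_{\bF,I}$.
The inequality $\sigma(J/I)>\sigma(A/I)$ is equivalent to $\sigma(J)>\sigma(A)$, so that $V$ is unstable as well.
The claim follows from (G1), since instability is a closed $L$-invariant condition.
\end{proof}

Now let $A$ be self-dual, let $F$ be isotropic, and let $\bF=(F\subset F^{\perp})$.
For a subspace $I$, we define
\begin{align*}
e&:=\dim(G_{F}I)-\dim(\cS_{F}/\cS_{F,I}),\\
\tilde{e}&:=\dim(L_{\bF}I)-\dim(\cR_{\bF}/\cR_{\bF,I}).
\end{align*}
These are the expected dimensions of the families of subrepresentations in the orbit of $I$, in the self-dual and in the ordinary setting.
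The next lemma plays the role of the theorem of Belkale and Kumar~\cite{BK} that general isotropic flags give proper intersections in the ordinary Grassmannian.

\begin{lem} \label{lem:dim}
Under conditions (a) and (b) of Proposition~\ref{prp:sep}, we have $e\leq\tilde{e}$.
\end{lem}

\begin{proof}
For a pair of vector spaces $C=(C^{0},C^{1})$, write $\chi(C):=\dim C^{0}-\dim C^{1}$.
Let
\[
\mathfrak{p}:=(\mathrm{Lie}\,L_{\bF},\ \cR_{\bF}),
\]
and let $\mathfrak{s}\subset\mathfrak{p}$ consist of the elements that preserve $I$.
Define an involution $\theta$ of $\mathfrak{p}$ by $(\theta g)_{x}=-g_{\bar{x}}^{T}$ on $\mathfrak{p}^{0}$ and $(\theta u)_{a}=u_{\bar{a}}^{T}$ on $\mathfrak{p}^{1}$.
We denote its eigenspaces by subscripts $\pm$.
Then $\mathfrak{p}_{+}=(\mathrm{Lie}\,G_{F},\cS_{F})$, and $\theta\mathfrak{s}$ consists of the elements that preserve $I^{\perp}$.
By definition,
\[
e=\chi(\mathfrak{p}_{+}/(\mathfrak{p}_{+}\cap\mathfrak{s})),\qquad\tilde{e}=\chi(\mathfrak{p}/\mathfrak{s}).
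\]
Put $C:=\mathfrak{p}/(\mathfrak{s}+\theta\mathfrak{s})=C_{+}\oplus C_{-}$.
Since $\theta\mathfrak{s}\subset\mathfrak{p}_{+}+\mathfrak{s}$, we have $\mathfrak{p}/(\mathfrak{p}_{+}+\mathfrak{s})\cong C_{-}$.
Hence
\begin{equation} \label{eq:diff}
\tilde{e}-e=\chi(C_{-}).
\end{equation}

\textbf{(I).}
We claim that $\chi(C_{+})\geq0$.
By (b), the action map $G_{F}\times\cS_{F,I}\to\cS_{F}$ is dominant.
By generic smoothness and equivariance, its differential is surjective at some point $(1,V)$.
Define $\partial:\mathfrak{p}^{0}\to\mathfrak{p}^{1}$ by $(\partial g)_{a}=g_{y}V_{a}-V_{a}g_{x}$ for $a:x\to y$.
The surjectivity means that
\[
\mathfrak{p}_{+}^{1}=\partial\mathfrak{p}_{+}^{0}+(\mathfrak{p}_{+}^{1}\cap\mathfrak{s}^{1}).
\]
Since $V\in\cS_{F,I}$, the map $\partial$ commutes with $\theta$ and sends $\mathfrak{s}^{0}$ into $\mathfrak{s}^{1}$.
It therefore induces a surjection $C_{+}^{0}\to C_{+}^{1}$, which proves the claim.

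\textbf{(II).}
We claim that $\chi(C_{-})\geq\chi(C_{+})$.
The space $C^{0}$ is a direct sum over the vertices, and $\theta$ exchanges the summands for $x$ and $\bar{x}$.
Hence $\dim C_{+}^{0}=\dim C_{-}^{0}$.
Likewise, a pair of arrows $a\neq\bar{a}$ contributes equally to $C_{+}^{1}$ and $C_{-}^{1}$.

Let $a:x\to\bar{x}$ be a fixed arrow.
Its summand in $C^1$ is a subquotient of the space of bilinear forms on $A_{x}$, and $\theta$ acts by transposition.
By (a), the space $A_{x}$ has a basis adapted simultaneously to $F$, $F^{\perp}$, $I$, and $I^{\perp}$.
In this basis, the summands of $\mathfrak{p}^{1}$, $\mathfrak{s}^{1}$, and $\theta\mathfrak{s}^{1}$ for $a$ are spanned by matrix units.
So $\theta$ permutes a basis of the summand of $C^{1}$ for $a$, and its trace there is nonnegative.
Thus $\dim C_{+}^{1}\geq\dim C_{-}^{1}$, which proves the claim.

The lemma follows from \textbf{(I)}, \textbf{(II)}, and Eq.~\eqref{eq:diff}.
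\end{proof}

\section{Proof of Proposition~\ref{prp:sep}} \label{sec:sep}

\textbf{(I).}
We first bound $h(Z)$.
Consider
\[
Y:=\{(I',V)\mid I'\in G_{F}I,\ V\in\cS_{F,I'}\}.
\]
This is a vector bundle over $G_{F}I$, so that it is irreducible of dimension $\dim\cS_{F}+e$.
By (b), it dominates $\cS_{F}$.
Let $Y_{Z}$ be the preimage of $Z$.
If $Z=\cS_{F}$, then $Y_{Z}=Y$.
If $Z$ is a divisor, then $Y_{Z}$ is a proper closed subset of $Y$.
In both cases,
\[
\dim Y_{Z}\leq\dim Z+e.
\]
This is the only place in the proof where the codimension of $Z$ is used.

A dense open subset of $K(Z)$ maps to $Y_{Z}$ by $(P,V,\phi)\mapsto(\supp(V,\phi),V)$.
By Lemma~\ref{lem:T}, the fibers have dimension at most $\dim\cP+\sigma(I)$.
Since $\dim K(Z)=\dim\cP+\dim Z+h(Z)$, we obtain, using Lemma~\ref{lem:dim},
\begin{equation} \label{eq:bound}
h(Z)\leq\sigma(I)+e\leq\sigma(I)+\tilde{e}.
\end{equation}

\textbf{(II).}
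We now drop the relations $V_{\bar{a}}=V_{a}^{T}$.
Consider
\[
\tilde{T}:=\{(P,V,\phi)\mid V\in\cR_{\bF},\ \supp(V,\phi)\in L_{\bF}I,\ d_{P}(V)\phi=0\}.
\]
This is a homogeneous bundle over $L_{\bF}I$ with fiber $T(\cR_{\bF,I},I)$.
It contains the points of $K(Z)$ with support $I$, and hence it is nonempty.
By Lemma~\ref{lem:T}, it is irreducible and
\[
\dim\tilde{T}=\dim\cP+\dim\cR_{\bF}+\sigma(I)+\tilde{e}.
\]

The fiber of $\tilde{T}\to\cP\times\cR_{\bF}$ over $(P,V)$ is contained in $\ker d_{P}(V)$.
Taking $(P,V)$ from a point of $K(Z)$ with support $I$, we find a nonempty fiber of dimension at most $h(Z)$.
So the image has dimension at least $\dim\tilde{T}-h(Z)$.
By Eq.~\eqref{eq:bound}, this is at least $\dim\cP+\dim\cR_{\bF}$, and the map is dominant.

Since $I\neq0$, we have $\phi\neq0$ on $\tilde{T}$.
Thus the square matrix $d_{P}(V)$ is singular on a dense subset of $\cP\times\cR_{\bF}$, and hence everywhere on it.
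By Lemma~\ref{lem:typeA}, every point of $\cR_{\bF}$ is unstable.
\qed

\section{Main Theorem II} \label{sec:main2}

We now return to the numbers $N_{\Gamma}$ of Section~\ref{sec:graph}.

\begin{thm} \label{thm:main2}
Let $\Gamma$ be a finite graph without loops, possibly with half-edges, and let $\bl$ be a family of partitions indexed by its vertices.
\begin{itemize}
\item[(1)] If $N_{\Gamma}(2\bl)=1$, then $N_{\Gamma}(2k\bl)=1$ and $N_{\Gamma}(k\bl)\leq1$ for all $k\geq1$.
\item[(2)] If $N_{\Gamma}(\bl)\neq0$ and $N_{\Gamma}(m\bl)=1$ for some $m\geq2$, then $N_{\Gamma}(k\bl)=1$ for all $k\geq1$.
\end{itemize}
In particular, \eqref{eq:conj} holds for all partitions $\lambda$, $\mu$, and $\nu$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dict}, we have $N_{\Gamma}(k\bl)=\dim D_{k}$.

(1).
Let $S:=\bigoplus_{k\geq0}S_k$, where $S_k:=D_{2k}$.
This is a graded domain, and $S_0=\C$ by Lemma~\ref{lem:unstable}.
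It is finitely generated, because it is the ring of invariants of the reductive group $G$ on $\cS\times\C$, where $G$ acts on $\C$ by a character.

Write $S_{1}=\C f$.
Let $Z$ be an irreducible component of the zero set of $f$.
It is a divisor, and it is $G$-stable because $G$ is connected.
Every $\det d_{P}$ is a multiple of $f$, and so it vanishes on $Z$.
By Theorem~\ref{thm:main1}, every point of $Z$ is unstable.
By Lemma~\ref{lem:unstable}, every $f'\in S_{k}$ with $k\geq1$ therefore vanishes on the zero set of $f$.
The Nullstellensatz gives $f'^{\,r}=ff''$ for some $r\geq1$ and some polynomial $f''$, which necessarily lies in $S_{kr-1}$.

Thus the radical of the ideal $fS$ is the maximal ideal $\bigoplus_{k\geq1}S_{k}$.
By Krull's principal ideal theorem, $S$ has dimension at most one.
Two linearly independent elements of the same positive degree in $S$ would be algebraically independent, since a homogeneous relation between them factors into linear ones.
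Hence $\dim S_{k}\leq1$, and $f^{k}\neq0$ gives equality.
Finally, if $D_{k}\neq0$, then multiplication by a nonzero element embeds $D_{k}$ in $D_{2k}$.
So $\dim D_{k}\leq1$ for all $k$.

(2).
Multiplication by a nonzero element of $D_{1}$ embeds $D_{k}$ in $D_{k+1}$.
Hence all $D_{k}$ are nonzero and $\dim D_{2}\leq\dim D_{m}=1$.
The claim follows from (1).
\end{proof}

\begin{ex}
Let $\lambda=\mu=\nu=(k,k)$.
A term of Eq.~\eqref{eq:NL} is nonzero exactly when any two of $\xi$, $\zeta$, and $\eta$ are complementary in the $2\times k$ rectangle, and then it equals $1$.
This means that $\xi=\zeta=\eta=(a,k-a)$ with $k/2\leq a\leq k$.
Hence $N(\lambda,\mu,\nu)=\lfloor k/2\rfloor+1$.
So the factor $2$ in Theorem~\ref{thm:main2} (1) and the bound $m\geq2$ in (2) are both optimal.
\end{ex}

\begin{rem}
Let $l(\mu)+l(\nu)<n$.
The LR crystal of type $B_{n}$, $C_{n}$, or $D_{n}$ attached to $(\lambda,\mu,\nu)$ in~\cite{Hir} has $N(\lambda,\mu,\nu)$ elements.
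By Theorem~\ref{thm:main2}, if the LR crystal of $(2\lambda,2\mu,2\nu)$ consists of one tableau, then no multiple of $(\lambda,\mu,\nu)$ has an LR crystal with two or more tableaux.
We do not know whether this remains true outside the stable region.
There one has to work with isotropic flags, which impose relations on the quiver, and Lemma~\ref{lem:dim} does not apply.
\end{rem}

\end{document}
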